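\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\KL}{\unlhd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Traces and inclusions of primitive ideals for $\fgl(m|n)$.}
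\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulembier and Musson conjectured that inclusions between annihilators of integral simple
highest weight modules for $\fgl(m|n)$ are described by a super analogue of the left
Kazhdan-Lusztig order. Their main theorem establishes this in a number of cases, and the
general case is due to Coulembier. We give a short proof of the general case. By comparing
traces, we show that the annihilator of $L(\beta)$ is contained in that of $L(\alpha)$ exactly
when $L(\alpha)$ occurs in some Weyl group translate of the character of $L(\beta)$. The
conjecture and the translation principle of Coulembier and Musson both follow quickly.
No use is made of twisting or completion functors, of equivalences with Harish-Chandra
bimodules, or of the known description of the primitive spectrum for Lie algebras.
\end{abstract}

\section{Introduction.}

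By a theorem of Duflo \cite{Du}, every primitive ideal in the enveloping algebra of a complex
reductive Lie algebra is the annihilator of a simple highest weight module. A description of the
inclusions between these ideals was proposed by Joseph \cite{Jo} and established by Vogan
\cite{Vo}, and it can be phrased in terms of the left order of Kazhdan and Lusztig \cite{KL}.
Musson \cite{Mu} extended Duflo's theorem to classical simple Lie superalgebras. For
$\fgl(m|n)$, Letzter \cite{Le} determined when two annihilators coincide, and Coulembier and
Mazorchuk \cite{CoMa} produced inclusions by means of twisting functors.

Write $J(\alpha)$ for the annihilator of the simple $\fgl(m|n)$-module $L(\alpha)$ with integral
highest weight $\alpha$. In \cite{CM}, Coulembier and Musson used the $\Ext^1$-quiver of category
$\cO$ to define a quasi-order $\KL$ on weights, and conjectured that
\begin{equation}\label{conj}
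J(\beta)\subseteq J(\alpha)\quad\Leftrightarrow\quad\beta\KL\alpha .
\end{equation}
Their main theorem, \cite[Theorem 5.8]{CM}, gives one implication in general and the equivalence
in several cases. It also shows that $\KL$ is compatible with their translation principle for
primitive ideals, \cite[Theorem 3.6]{CM}.

The closest earlier work to ours is Coulembier's proof of \eqref{conj} in \cite{Co}, which has two
stages. The first describes the inclusion order through twisting functors. It passes through
Gorelik's equivalence for strongly typical blocks, an equivalence between $\cO$ and a category of
Harish-Chandra bimodules, a super version of Vogan's results on such bimodules, and a comparison
of Enright's completion functors with twisting functors. The second stage proves that Jantzen
middles are semisimple, using abstract Kazhdan-Lusztig theories for $\cO$. The first stage was
later adapted to the periplectic superalgebra in \cite{CC}.

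In this paper we replace both stages. The Weyl group $W$ acts on a completed Grothendieck group
of $\cO$ by permuting the Verma modules. Theorem \ref{criterion} states that
$J(\beta)\subseteq J(\alpha)$ if and only if $[L(\alpha)]$ occurs in $w[L(\beta)]$ for some
$w\in W$. To prove it we construct a matrix $a$ over the enveloping algebra whose traces on
$L(\beta)$ are precisely these multiplicities. If the entries of $a$ annihilate $L(\beta)$ the
traces vanish, and if the traces of all powers of $a$ vanish then $a$ acts nilpotently. Beyond
basic properties of $\cO$, this needs one classical fact about dominant Verma modules for
the even subalgebra, Theorem \ref{kostant}.

The rest is linear algebra in the Grothendieck group. Translation functors commute with $W$,
which gives the translation principle, Theorem \ref{translation}. The matrix of a simple
reflection is read off from Brundan's dual canonical basis, which gives \eqref{conj} for all
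integral weights, Theorem \ref{main}. As in \cite{Co}, the last step relies on the super
Kazhdan-Lusztig theorem of \cite{CLW,BLW}, through which the $\Ext^1$-quiver is known. All of
\cite[Theorem 5.8]{CM} is recovered in Corollary \ref{summary}, and no result proved in
\cite{CM}, \cite{CoMa} or \cite{Co} is used. We do not treat the non-integral weights and the other
superalgebras which \cite{Co} also covers.

Several of the ideas have classical sources. For Lie algebras, Theorem \ref{criterion} is a form
of the theorem of Joseph and Vogan, and in general it is a counterpart, on the level of characters,
of the completed Kazhdan-Lusztig order of \cite{Co}. Lemmata \ref{symmetry} and \ref{projector}
are modelled on two results of Bernstein and Gelfand \cite{BG}: projective functors commute with
$W$, and their decomposition is detected on a dominant Verma module. The density argument in
Lemma \ref{symmetry} is the familiar one from Harish-Chandra's theorem on the centre. For Lie
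algebras, the algebras $A_V$ below are the family algebras of \cite{Ki}. Lemma \ref{wgraph} adapts the
$W$-graph computation of \cite{KL}, and the filtration in Section \ref{sectrans} is standard in
the theory of $\mathfrak{sl}_2$-categorifications \cite{ChR}.

\section{Preliminaries.}

Let $\fg=\fgl(m|n)=\fg_{-1}\oplus\fg_0\oplus\fg_1$, with $\fg_0=\fgl(m)\oplus\fgl(n)$, and let
$\fg=\fn^-\oplus\fh\oplus\fn$ be the standard triangular decomposition, so $\fg_1\subseteq\fn$.
We put $U=U(\fg)$ and $U_0=U(\fg_0)$. Denote by $P_0$ the lattice spanned by the standard weights
$\epsilon_i,\delta_j$, by $\le$ the dominance order, and by $\Delta_0^+$ the set of even positive
roots, with half sum $\rho_0$. The group $W=S_m\times S_n$ acts on $P_0$ by
$w\cdot\lambda=w(\lambda+\rho_0)-\rho_0$. We call $\lambda\in P_0$ {\it dominant} if it is the
highest weight of a finite dimensional $\fg_0$-module. As in \cite{CM}, we label $\lambda\in P_0$
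by the element of $\Z^{m|n}$ with entries
\[
(\lambda,\epsilon_i)+m-i\quad(1\le i\le m),\qquad (\lambda,\delta_j)+j-1\quad(1\le j\le n),
\]
where $(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$. The dot action then permutes the labels
on each side of the separator. Sums of elements of $P_0$ are always sums of weights.

Let $\cO(\fg_0)$ be the BGG category of $\fg_0$-modules with weights in $P_0$, with Verma
modules $M_0(\lambda)$ and simple modules $L_0(\lambda)$. Let $\cO$ be the category of
$U$-modules whose restriction lies in $\cO(\fg_0)$. Such a module has a canonical $\Z_2$-grading
determined by its weights, so we ignore parity. The Verma, simple and indecomposable projective
modules in $\cO$ are $M(\lambda)$, $L(\lambda)$ and $P(\lambda)$, and $J(\lambda)=\ann_U L(\lambda)$.

We use the basic theory of $\cO(\fg_0)$ freely, see \cite{Hu}. For $Y\in\cO(\fg_0)$, let
$(Y:M_0(\eta))$ be the coefficient of $[M_0(\eta)]$ when $[Y]$ is written in terms of Verma
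modules. This is the coefficient of $e^\eta$ in $D\ch Y$, where
$D=\prod_{\gamma\in\Delta_0^+}(1-e^{-\gamma})$. Weyl's character formula gives
\begin{equation}\label{weyl}
(Y:M_0(w\cdot\eta))=\sgn(w)\,(Y:M_0(\eta))\qquad\mbox{if }\dim Y<\infty .
\end{equation}
For dominant $\kappa$ the module $M_0(\kappa)$ is projective, and
\begin{equation}\label{dom}
(Y:M_0(\kappa))=\dim\Hom_{\fg_0}(M_0(\kappa),Y),
\end{equation}
since both sides are additive in $Y$ and they agree on Verma modules. We also need the following
classical result, see \cite[Theorem 3.5]{BG} or \cite[6.9]{Ja}. It expresses the fact that Kostant's
problem has a positive answer for $M_0(\kappa)$.

\begin{theorem}\label{kostant}
Let $\kappa$ be dominant and $F\in\cO(\fg_0)$ finite dimensional. Every $\fg_0$-homomorphism
$M_0(\kappa)\to F\otimes M_0(\kappa)$ has the form $x\mapsto\sum_k b_k\otimes u_kx$, where
$\sum_k b_k\otimes u_k\in F\otimes U_0$ is $\fg_0$-invariant for the adjoint action on $U_0$.
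\end{theorem}

Finally we complete the Grothendieck group. Let $h\in\fh$ be zero on $\C^{m|0}$ and $-1$ on
$\C^{0|n}$, and set $\deg\lambda=\lambda(h)$. The degree is constant on $W$-orbits, and the roots
of $\fg_{\pm1}$ have degree $\pm1$. Write $\lambda\prec\beta$ if either $\deg\lambda<\deg\beta$, or
$\lambda\in W\cdot\beta$ and $\lambda<\beta$. A formal sum indexed by $P_0$ is {\it admissible} if,
for each $d$, it has finitely many non-zero terms of degree at least $d$. Continuity and closure
refer to the filtration by degree. Chains for $\prec$ within a bounded range of degrees have bounded
length. Hence a system of admissible sums which is unitriangular for $\prec$ can be inverted.

Let $\hK$ be the group of admissible $\Z$-linear combinations of the $[L(\lambda)]$. The part of
$M(\beta)$ of top degree is $M_0(\beta)$, so every other composition factor $L(\lambda)$ of $M(\beta)$
than its top satisfies $\lambda\prec\beta$. Thus the $[M(\lambda)]$ also form a topological basis of
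$\hK$, and $W$ acts continuously on $\hK$ by $w[M(\lambda)]=[M(w\cdot\lambda)]$. We define
integers $c_w(\alpha,\beta)$ by
\[
w[L(\beta)]=\sum_{\alpha\in P_0}c_w(\alpha,\beta)\,[L(\alpha)] .
\]

\section{A criterion for inclusions.}

In this section we describe the inclusion order by the action of $W$ on $\hK$.

\begin{theorem}\label{criterion}
For $\alpha,\beta\in P_0$ we have
\[
J(\beta)\subseteq J(\alpha)\quad\Leftrightarrow\quad c_w(\alpha,\beta)\neq0\mbox{ for some }w\in W.
\]
\end{theorem}

\noindent We need one lemma on the symmetry of traces and one on the existence of projections.

\subsection{Traces.}

Let $V\in\cO(\fg_0)$ be finite dimensional. We map $U_0$ to the algebra $\End V\otimes U$ by
$X\mapsto X\otimes1+1\otimes X$ for $X\in\fg_0$, and let $A_V$ be the centraliser of the image. For
$N\in\cO$, the algebra $A_V$ acts on $V\otimes N\in\cO(\fg_0)$ by $\fg_0$-endomorphisms, naturally in
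$N$. Looking at matrix entries, we see that an element $a\in A_V$ annihilates $V\otimes N$ if and only if
$a\in\End V\otimes\ann N$.

For $a\in A_V$ we define numbers $t_a(N,\eta)$ by
\[
D\sum_{\eta\in P_0}\tr\big(a\,|\,(V\otimes N)_\eta\big)\,e^\eta=\sum_{\eta\in P_0}t_a(N,\eta)\,e^\eta .
\]
They are additive in $N$. For fixed $\eta$, the number $t_a(L(\lambda),\eta)$ vanishes when
$\deg\lambda\ll0$, so $t_a(-,\eta)$ extends continuously to $\hK$. The module $Y=V\otimes N$ is a finite
direct sum of the generalised eigenspaces $Y^\zeta$ of $a$, which are $\fg_0$-submodules, and
\begin{equation}\label{eigen}
t_{a^k}(N,\eta)=\sum_{\zeta\in\C}\zeta^k\,(Y^\zeta:M_0(\eta))\qquad\mbox{for }k\ge1 .
\end{equation}

\begin{lemma}\label{symmetry}
For $a\in A_V$, $x\in\hK$, $\eta\in P_0$ and $w\in W$, we have $t_a(wx,w\cdot\eta)=t_a(x,\eta)$.
\end{lemma}

\begin{proof}
Set $p_\nu(\lambda)=t_a(M(\lambda),\lambda+\nu)$. By continuity we may take $x=[M(\lambda)]$. Since
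$w\cdot(\lambda+\nu)=w\cdot\lambda+w\nu$, we have to show that
\begin{equation}\label{poly}
p_{w\nu}(w\cdot\lambda)=p_\nu(\lambda).
\end{equation}
If we identify each $M(\lambda)$ with $U(\fn^-)$, the elements of $U$ act by matrices whose entries are
polynomial in $\lambda$. Hence each $p_\nu$ is a polynomial function.

Let $\Omega$ be the finite $W$-stable set of weights of $V\otimes\bigwedge\fg_{-1}$. The $\fg_0$-module
$V\otimes M(\lambda)\cong V\otimes\bigwedge\fg_{-1}\otimes M_0(\lambda)$ has a Verma flag with highest
weights in $\lambda+\Omega$, and therefore so do its direct summands. By \eqref{eigen}, $p_\nu=0$ unless
$\nu\in\Omega$. So we may assume that $\nu\in\Omega$.

It suffices to check \eqref{poly} on the Zariski dense set of dominant $\lambda$ for which the sets
$y\cdot\lambda+\Omega$, with $y\in W$, are pairwise disjoint. The Kac module
$K(\lambda)=U\otimes_{U(\fg_0\oplus\fg_1)}L_0(\lambda)$ is finite dimensional, and Weyl's formula gives
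$[K(\lambda)]=\sum_y\sgn(y)[M(y\cdot\lambda)]$. By disjointness,
\[
t_a\big(K(\lambda),w\cdot(\lambda+\nu)\big)=\sgn(w)\,p_{w\nu}(w\cdot\lambda).
\]
By \eqref{eigen} and \eqref{weyl}, the left-hand side equals
$\sgn(w)\,t_a(K(\lambda),\lambda+\nu)=\sgn(w)\,p_\nu(\lambda)$.
\end{proof}

\subsection{Projections.}

Fix $\alpha\in P_0$. Choose a dominant $\nu$ such that $\kappa=\alpha+\nu$ is dominant, and take
$V=L_0(\nu)$. For $N\in\cO$ we consider the finite dimensional $A_V$-module
\[
S(N)=\Hom_{\fg_0}(M_0(\kappa),V\otimes N).
\]
The functor $S$ is exact. The tensor product of highest weight vectors shows that
$S(L(\alpha))\neq0$. Equations \eqref{dom} and \eqref{eigen} give
\begin{equation}\label{traceS}
t_a(N,\kappa)=\tr(a\,|\,S(N))\qquad\mbox{for }a\in A_V .
\end{equation}

\begin{lemma}\label{projector}
Let $I$ be a two-sided ideal of $U$ with $IL(\alpha)\neq0$. There is an element
$a\in A_V\cap(\End V\otimes I)$ which acts on $S(N)$, for every $N\in\cO$, as an idempotent of rank
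$[N:L(\alpha)]$.
\end{lemma}

\begin{proof}
Put $Q=U\otimes_{U_0}(V^*\otimes M_0(\kappa))\in\cO$. With dual bases $\{v_j\}$ and $\{\xi_j\}$ of $V$ and
$V^*$, define $\iota\in S(Q)$ by $\iota(x)=\sum_jv_j\otimes(1\otimes\xi_j\otimes x)$. By adjunction,
$f\mapsto(1\otimes f)\iota$ is an isomorphism $\Hom_U(Q,N)\to S(N)$. So $Q$ is projective and has a direct
summand $P(\alpha)$. Let $\pi\in\End_U(Q)$ be a projection onto this summand and set
$\psi=(1\otimes\pi)\iota$. As $IL(\alpha)\ne0$, the submodule $IP(\alpha)$ is not contained in the radical
of $P(\alpha)$, so it equals $P(\alpha)$. Hence $\psi$ takes values in $V\otimes IQ$.

Give $\End V\otimes I$ the adjoint action of $\fg_0$, which is locally finite, and consider the
$\fg_0$-homomorphism
\[
(\End V\otimes I)\otimes M_0(\kappa)\to V\otimes Q,\qquad b\otimes x\mapsto b\,\iota(x).
\]
Taking $b$ to be a matrix unit tensored with an element of $I$, we find that its image is $V\otimes IQ$.
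Since $M_0(\kappa)$ is cyclic, there is a finite dimensional submodule $F\subseteq\End V\otimes I$ such that
the image of $F\otimes M_0(\kappa)$ contains that of $\psi$. Since $M_0(\kappa)$ is projective, $\psi$ lifts
to a homomorphism $M_0(\kappa)\to F\otimes M_0(\kappa)$. Theorem \ref{kostant} now provides an invariant
$\sum_kb_k\otimes u_k\in F\otimes U_0$ with
\[
\psi(x)=\sum_kb_k\,\iota(u_kx)=a\,\iota(x),\qquad\mbox{where }a=\sum_kb_ku_k\in A_V\cap(\End V\otimes I).
\]
For $f\in\Hom_U(Q,N)$ we obtain $a(1\otimes f)\iota=(1\otimes f)a\iota=(1\otimes f\pi)\iota$. Thus $a$ acts on
$S(N)\cong\Hom_U(Q,N)$ by $f\mapsto f\pi$. This is an idempotent of rank
$\dim\Hom_U(P(\alpha),N)=[N:L(\alpha)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $b\in A_V$ acts on each $S(N)$ as an idempotent of rank $[N:L(\alpha)]$. By \eqref{traceS}, the
functional $t_b(-,\kappa)$ on $\hK$ extracts the coefficient of $[L(\alpha)]$. Lemma \ref{symmetry} then gives
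\begin{equation}\label{key}
t_b(L(\beta),w^{-1}\cdot\kappa)=t_b(w[L(\beta)],\kappa)=c_w(\alpha,\beta)\qquad\mbox{for all }w\in W .
\end{equation}

If $J(\beta)\not\subseteq J(\alpha)$, let $b$ be the element given by Lemma \ref{projector} for $I=J(\beta)$.
It annihilates $V\otimes L(\beta)$, so all $c_w(\alpha,\beta)$ vanish by \eqref{key}.

Conversely, assume that all $c_w(\alpha,\beta)$ vanish, and let $a$ be given by Lemma \ref{projector} for
$I=U$. The module $Y=V\otimes L(\beta)$ involves finitely many generalised central characters of $\fg_0$. So
we can choose $z$ in the centre of $U_0$ which acts as $1$ on $M_0(\kappa)$ and annihilates the components of $Y$
belonging to the other central characters. Set $b=za\in A_V$. Every power $b^k$, $k\ge1$, acts on each $S(N)$
as $a$ does, so \eqref{key} applies to it. In terms of the generalised eigenspaces $Y^\zeta$ of $b$, equation
\eqref{eigen} yields
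\[
\sum_{\zeta\neq0}\zeta^k\,(Y^\zeta:M_0(\eta))=0\qquad\mbox{for all }k\ge1\mbox{ and }\eta\in W\cdot\kappa .
\]
By the Vandermonde determinant, $(Y^\zeta:M_0(\eta))=0$ for $\zeta\neq0$ and $\eta\in W\cdot\kappa$. For
$\zeta\ne0$ we have $Y^\zeta\subseteq zY$, so no other Verma modules occur in $[Y^\zeta]$, and hence $Y^\zeta=0$.
Therefore some power $b^k$ annihilates $Y$, that is $b^k\in\End V\otimes J(\beta)$. But $b^k$ has rank one on
$S(L(\alpha))$, so $b^k\notin\End V\otimes J(\alpha)$. Thus $J(\beta)\not\subseteq J(\alpha)$.
\end{proof}

\section{The translation principle.}\label{sectrans}

In this section we deduce the translation principle of \cite{CM} from Theorem \ref{criterion}. For $i\in\Z$,
let $e_i,f_i$ be Brundan's exact translation functors on $\cO$. Let
$(\tilde e_i,\tilde f_i,\varepsilon_i,\phi_i)$ be his crystal structure on $\Z^{m|n}$, in the conventions of
\cite[Section 3.1]{CM}. The functions $\varepsilon_i,\phi_i$ take values in $\{0,\dots,m+n\}$. For $r\ge1$, the map
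$\tilde e_i$ is a bijection from the weights with $(\varepsilon_i,\phi_i)=(r,t)$ to those with
$(\varepsilon_i,\phi_i)=(r-1,t+1)$, with inverse $\tilde f_i$. We use two known properties of the functors.
\begin{itemize}
\item[(T1)] The class $[e_iM(\alpha)]$ is the sum of the $[M(\alpha')]$, where $\alpha'$ arises from $\alpha$ by
lowering one label $i+1$ left of the separator, or raising one label $i$ right of the separator, by one. For
$f_i$ the changes are reversed. See \cite[Theorem 4.28]{Br}.
\item[(T2)] Let $r=\varepsilon_i(\alpha)$. If $r=0$ then $e_iL(\alpha)=0$. Otherwise
$[e_iL(\alpha)]-r[L(\tilde e_i\alpha)]$ is a sum of classes $[L(\gamma)]$ with $\varepsilon_i(\gamma)<r-1$. The
same holds for $f_i,\tilde f_i,\phi_i$. This is \cite[Proposition 5.20]{ChR}, applied to the categorical action
of \cite[Theorem 3.10]{BLW}, with the crystal identified in \cite{Ku}.
\end{itemize}

\begin{theorem}\label{translation}
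Let $\alpha,\beta\in\Z^{m|n}$ and $i\in\Z$.
\begin{itemize}
\item[\rm(i)] If $J(\beta)\subseteq J(\alpha)$, then $\varepsilon_i(\beta)\ge\varepsilon_i(\alpha)$.
\item[\rm(ii)] If $\varepsilon_i(\alpha)=\varepsilon_i(\beta)>0$, then
$J(\beta)\subseteq J(\alpha)\Leftrightarrow J(\tilde e_i\beta)\subseteq J(\tilde e_i\alpha)$.
\end{itemize}
The same statements hold for $\phi_i$ and $\tilde f_i$.
\end{theorem}

\begin{proof}
By (T1), $e_i$ induces a continuous endomorphism of $\hK$ which commutes with $W$. Let $\hK_r$ be the closed
span of the $[L(\gamma)]$ with $\varepsilon_i(\gamma)\le r$, so $\hK_{-1}=0$ and $\hK_{m+n}=\hK$. By (T2), we have
$e_i\hK_0=0$, and for $r\ge1$ the operator $e_i$ induces an injective map
\begin{equation}\label{graded}
\hK_r/\hK_{r-1}\to\hK_{r-1}/\hK_{r-2},\qquad[L(\gamma)]\mapsto r[L(\tilde e_i\gamma)] .
\end{equation}
It follows that $\hK_r=\ker e_i^{r+1}$, which is $W$-stable. So $c_w(\alpha,\beta)\ne0$ forces
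$\varepsilon_i(\alpha)\le\varepsilon_i(\beta)$. Since \eqref{graded} is $W$-equivariant, we also have
$c_w(\tilde e_i\alpha,\tilde e_i\beta)=c_w(\alpha,\beta)$ whenever $\varepsilon_i(\alpha)=\varepsilon_i(\beta)>0$.
Both claims now follow from Theorem \ref{criterion}. The argument for $f_i$ is identical.
\end{proof}

By (i), the numbers $\varepsilon_i(\alpha)$ and $\phi_i(\alpha)$ depend only on $J(\alpha)$. By (ii), for $r\ge1$ the
rule $J(\alpha)\mapsto J(\tilde e_i\alpha)$ is a well defined isomorphism from the poset of ideals with
$\varepsilon_i=r$ onto the poset of ideals with $\varepsilon_i=r-1$ and $\phi_i\ge1$. It raises $\phi_i$ by one and its
inverse is induced by $\tilde f_i$. Together with the analogue for $\tilde f_i$, this is \cite[Theorem 3.6]{CM}.

\section{The left Kazhdan-Lusztig order.}

In this section we prove \eqref{conj}. Put $\mu(\alpha,\beta)=\dim\Ext^1_{\cO}(L(\alpha),L(\beta))$. The following is
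\cite[Definition 5.6]{CM}.

\begin{dfn}\label{order}
Let $\KL$ be the smallest quasi-order on $P_0$ such that $\beta\KL\alpha$ whenever $\mu(\alpha,\beta)\neq0$ and
there is a simple reflection $s\in W$ with $s\cdot\alpha<\alpha$ and $s\cdot\beta\ge\beta$.
\end{dfn}

\begin{theorem}\label{main}
For all $\alpha,\beta\in\Z^{m|n}$, we have $J(\beta)\subseteq J(\alpha)$ if and only if $\beta\KL\alpha$.
\end{theorem}

\noindent In view of Theorem \ref{criterion}, what remains is to compute $c_s(\alpha,\beta)$ for a simple reflection $s$.

\subsection{The dual canonical basis.}

Let $\cT$ be the module of admissible $\Z[q,q^{-1}]$-linear combinations of symbols $M_\lambda$, for $\lambda\in P_0$.
For a simple reflection $s$, define a continuous linear operator $C_s$ on $\cT$ by
\[
C_sM_\lambda=\begin{cases}
M_{s\cdot\lambda}-qM_\lambda&\mbox{if }s\cdot\lambda>\lambda,\\
0&\mbox{if }s\cdot\lambda=\lambda,\\
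M_{s\cdot\lambda}-q^{-1}M_\lambda&\mbox{if }s\cdot\lambda<\lambda.
\end{cases}
\]
Setting $q=1$ and $M_\lambda=[M(\lambda)]$ gives a map $\cT\to\hK$, under which $C_s$ becomes $s-1$. We quote the
following from Brundan's Kazhdan-Lusztig theory.
\begin{itemize}
\item[(K1)] There is a continuous involution of $\cT$, antilinear for $q\mapsto q^{-1}$ and called the bar involution,
which commutes with every $C_s$. There are bar-invariant elements $L_\beta=\sum_\lambda l_{\lambda,\beta}M_\lambda$ of
$\cT$ such that $l_{\beta,\beta}=1$, and for $\lambda\neq\beta$ the coefficient $l_{\lambda,\beta}$ lies in $q\Z[q]$ and
vanishes unless $\lambda\prec\beta$. See \cite[Theorems 2.14 and 2.17]{Br}.
\item[(K2)] At $q=1$ the element $L_\beta$ becomes $[L(\beta)]$. Moreover
$\mu(\alpha,\beta)=-l^{(1)}_{\alpha,\beta}-l^{(1)}_{\beta,\alpha}$, where $l^{(1)}_{\lambda,\beta}$ is the coefficient of $q$
in $l_{\lambda,\beta}$. The first claim is the super Kazhdan-Lusztig theorem \cite{CLW,BLW}. The second comes from its
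graded form and Koszulity, see \cite[Theorem A and (5.29)]{BLW}.
\end{itemize}
To compare with \cite{Br}, replace $q$ by $q^{-1}$. Then $C_s$ is the bar-invariant element $H_s-q^{-1}$ of the Hecke
algebra used there. By \cite[Lemma 2.5]{Br}, the Bruhat order is generated by even reflections and by steps which
lower the degree by one. So it is refined by $\prec$, and sums supported below a given weight in the Bruhat order are
admissible. This allows us to restrict from the completion in \cite{Br} to $\cT$.

We record the usual consequence of (K1). If $x=\sum_\lambda x_\lambda M_\lambda\in\cT$ is bar-invariant and all
$x_\lambda$ lie in $\Z[q]$, then
\begin{equation}\label{lattice}
x=\sum_\lambda x_\lambda(0)L_\lambda .
\end{equation}
Indeed, by unitriangularity the coefficients of $x$ in the topological basis $\{L_\lambda\}$ lie in $\Z[q]$. They are
bar-invariant, hence constant, and $L_\lambda\equiv M_\lambda$ modulo $q$.

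\subsection{The action of a simple reflection.}

\begin{lemma}\label{wgraph}
Fix a simple reflection $s$ and set $\Phi=\{\lambda\in P_0\,|\,s\cdot\lambda<\lambda\}$. Then
\[
s[L(\beta)]=\begin{cases}
-[L(\beta)]&\mbox{if }\beta\in\Phi,\\
[L(\beta)]+\sum_{\alpha\in\Phi}\mu(\alpha,\beta)[L(\alpha)]&\mbox{if }\beta\notin\Phi.
\end{cases}
\]
\end{lemma}

\begin{proof}
For $\alpha\in\Phi$ put $N_\alpha=M_\alpha-qM_{s\cdot\alpha}$, and let $\cN$ be the closed span of these elements. We
have $C_sM_{s\cdot\alpha}=N_\alpha$ and $C_sM_\alpha=-q^{-1}N_\alpha$. So $C_s$ acts on $\cN$ as $-(q+q^{-1})$, and
\[
C_sL_\beta=\sum_{\alpha\in\Phi}\big(l_{s\cdot\alpha,\beta}-q^{-1}l_{\alpha,\beta}\big)N_\alpha\;\in\;\cN .
\]
If $\beta\notin\Phi$, all these coefficients lie in $\Z[q]$. As $C_sL_\beta$ is bar-invariant, \eqref{lattice} gives
\begin{equation}\label{free}
C_sL_\beta=\sum_{\alpha\in\Phi}\big(\delta_{s\cdot\alpha,\beta}-l^{(1)}_{\alpha,\beta}\big)L_\alpha
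\qquad\mbox{for }\beta\notin\Phi .
\end{equation}

Now take $\beta=s\cdot\gamma$ with $\gamma\in\Phi$. Equation \eqref{free} exhibits an element of $\cN$ which is the sum of
$L_\gamma$ and a combination of $L_\alpha$ with $\alpha\in\Phi$ and $\alpha\prec\gamma$. Inverting this unitriangular system, we
find $L_\gamma\in\cN$ for every $\gamma\in\Phi$. Hence $C_sL_\gamma=-(q+q^{-1})L_\gamma$, which at $q=1$ is the first case of the
lemma.

Let $\alpha\in\Phi$ and $\beta\notin\Phi$. Since $L_\alpha\in\cN$, we have $l_{\beta,\alpha}=-q\,l_{s\cdot\beta,\alpha}$ if
$s\cdot\beta\ne\beta$, and $l_{\beta,\alpha}=0$ otherwise. In both cases $-l^{(1)}_{\beta,\alpha}=\delta_{s\cdot\alpha,\beta}$. By
(K2), the coefficient of $L_\alpha$ in \eqref{free} is therefore $\mu(\alpha,\beta)$. Setting $q=1$ gives the second case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{wgraph}, a pair $\alpha\neq\beta$ satisfies the conditions in Definition \ref{order} for $s$ precisely when
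$c_s(\alpha,\beta)\neq0$. So each generating relation of $\KL$ gives an inclusion, by Theorem \ref{criterion}.

Conversely, if $J(\beta)\subseteq J(\alpha)$, then $c_w(\alpha,\beta)\neq0$ for some $w\in W$. Write $w=s_k\cdots s_1$ as a
product of simple reflections and apply these to $[L(\beta)]$ one at a time. We obtain weights
$\beta=\gamma_0,\gamma_1,\dots,\gamma_k=\alpha$ with $c_{s_j}(\gamma_j,\gamma_{j-1})\neq0$ for all $j$. Then
$\gamma_{j-1}\KL\gamma_j$ for all $j$, so $\beta\KL\alpha$.
\end{proof}

\begin{corollary}\label{summary}
Let $\alpha,\beta\in\Z^{m|n}$ and $i\in\Z$.
\begin{itemize}
\item[\rm(i)] We have $J(\alpha)=J(\beta)$ if and only if $\alpha\KL\beta$ and $\beta\KL\alpha$.
\item[\rm(ii)] If $\varepsilon_i(\alpha)=\varepsilon_i(\beta)>0$, then
$\beta\KL\alpha\Leftrightarrow\tilde e_i\beta\KL\tilde e_i\alpha$. The same holds for $\phi_i$ and $\tilde f_i$.
\end{itemize}
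In particular, all parts of \cite[Theorem 5.8]{CM} hold.
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{main}, and part (ii) from Theorems \ref{main} and \ref{translation}(ii). They give parts (ii)
and (v) of \cite[Theorem 5.8]{CM}. The other parts assert one implication of \eqref{conj}, and the equivalence itself for
weights in one orbit, for typical, singly atypical and generic weights, and for $\fgl(2|2)$. These are special cases of
Theorem \ref{main}.
\end{proof}

\end{document}
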